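\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}{Condition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\epsilon}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Small Delay and Correlation Time Limits with General Colored Noise: Renormalization and Delay-Induced Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the limit of a differential delay equation with multiplicative colored noise when the delays and the correlation time vanish at the same rate. The noise is stationary and weakly dependent, and its integral over a time $L$ grows at most like $L^H$, with $0<H\le 1/2$. Except at $H=1/4$, it need not be Gaussian. For $H<1/2$ the noise-induced drift diverges, and for $H<1/3$ skewed noise produces a second divergent drift. We prove that no further counterterm is needed. For $H>1/4$ the corrected solutions converge to the solution of the equation driven by fractional Brownian motion whenever the integrated noise converges to that process. For $H<1/4$, at the appropriate noise amplitude, the limit is always a diffusion, driven by Wiener processes that the system itself generates. A delay produces this diffusion even in one dimension. At $H=1/4$ the two kinds of noise can coexist. The proof eliminates the delay and then estimates the Magnus expansion of the resulting equation scale by scale.
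\end{abstract}

\section{Introduction}\label{sec:intro}

A system that responds with a short delay to a rapidly fluctuating force is commonly replaced by a stochastic differential equation (SDE) without delay. The experiment \cite{pesce} showed that the correct SDE depends on the ratio of the delay $\delta$ to the correlation time $\tau$ of the force (see also the review \cite{volpe}). Hottovy, McDaniel and Wehr \cite{hmw} identified it for Ornstein--Uhlenbeck (OU) noise. It is an It\^o equation with a \emph{noise-induced drift} whose coefficients are $\frac12e^{-\delta/\tau}$. They left the case of a general noise open.

A general noise need not be Gaussian, and its spectrum need not be flat at low frequencies. If its integral grows like $L^H$, the natural limiting signal is a fractional Brownian motion (fBm) with Hurst index $H$. For equations driven by fBm with $H>1/2$, a vanishing delay has no effect \cite{ferrante}. For $1/4<H<1/2$, equations with a fixed delay are well posed \cite{nnt,tindel}. However, the available small delay theorem for rough signals \cite{besalu} assumes that the delayed iterated integrals converge to the undelayed ones. This fails for fBm with $H<1/2$, where their means diverge like $\delta^{2H-1}$. In this article we find the limit for every $H\in(0,1/2]$.

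We consider, for $x^\eps_t\in\R^m$, the system
\begin{equation}\label{eq:main}
\dot x^\eps_t=f(x^\eps_t)-\frac{\lambda^2}{\eps}S_2(x^\eps_t)-\frac{\lambda^3}{\eps}S_3(x^\eps_t)
+\frac{\lambda}{\eps}\,\sigma\big(x^\eps_{t-\delta_1},\dots,x^\eps_{t-\delta_q}\big)\,\xi_{t/\eps}.
\end{equation}
Here $\xi$ is a stationary noise in $\R^n$, the delays are $\delta_i=c_i\eps$ with fixed $c_i\ge0$, and $\lambda=\lambda(\eps)$ is the noise amplitude. The vector fields $S_2,S_3$ are counterterms, specified below. The functions $f:\R^m\to\R^m$ and $\sigma:(\R^m)^q\to\R^{m\times n}$ are smooth and bounded, with bounded derivatives of all orders. The past condition is a fixed continuous path with value $x_0$ at time $0$.

We write $\sigma(x)=\sigma(x,\dots,x)$ and denote its columns by $\sigma_j(x)$. The Jacobian of the $j$th column with respect to the $i$th argument, evaluated at $(x,\dots,x)$, is $\partial_i\sigma_j(x)$. The bracket of vector fields is $[V,V']=(DV')V-(DV)V'$.

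The noise is a functional of independent innovations. Let $M$ be a two-sided L\'evy process of any dimension on its canonical space. Let $\theta_t$ be the time shift of its increments and $\F_I$ the $\sigma$-algebra generated by its increments in an interval $I$. Put $E_r=E[\,\cdot\,|\F_{[-r,r]}]$ and let $\|\cdot\|_p$ be the $L^p(P)$ norm. Fix $H\in(0,1/2]$. Let $\beta=H$ if $H<1/2$, and let $\beta$ be any number in $(0,1/2)$ if $H=1/2$.

\begin{condition}[Weak dependence]\label{c1}
We have $\xi_t=\xi_0\circ\theta_t$, where $\xi_0$ is centered and has moments of all orders, and $\|\xi_0-E_r\xi_0\|_p\le C_pr^{\beta-1}$ for all $p<\infty$ and $r\ge1$.
\end{condition}

\begin{condition}[Growth]\label{c2}
$\|\int_0^L\xi_u\,du\|_p\le C_pL^H$ for all $p<\infty$ and $L\ge1$.
\end{condition}

The covariance $R_{lj}(r)=E[\xi^l_0\xi^j_r]$ is then integrable (Lemma~\ref{lem:R}), and we set
\begin{equation}\label{eq:S2}
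S_2(x)=\sum_{i,j,l}\Big(\int_{c_i}^\infty R_{lj}(r)\,dr\Big)\,\partial_i\sigma_j(x)\,\sigma_l(x).
\end{equation}
The fields $S_3$, $S_4$ and the finitely many fields $U_a$ in the theorem are defined in \eqref{eq:S3} and \eqref{eq:S4}. They are determined by $\sigma$, the $c_i$ and the law of $\xi$. We have $S_3=0$ if $H>1/3$, or if $\xi$ and $-\xi$ have the same law. None of these fields depends on $\eps$, except that $S_3$ may do so when $H=1/3$, in which case it is $O(|\log\eps|)$.

The solution of an equation written with $\circ$ is the limit in probability of the solutions obtained by dyadic piecewise linear interpolation of the driving processes. For Wiener processes this is the Stratonovich solution, and for fBm with $H>1/4$ it is the rough path solution of \cite{coutin}. For \eqref{eq:c}, the existence of the limit is part of the theorem. We put $B^\eps_t=\eps^H\int_0^{t/\eps}\xi_u\,du$.

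\begin{theorem}\label{thm}
Assume Conditions \ref{c1} and \ref{c2}. In each of the following cases, $x^\eps$ converges in law in $C([0,T],\R^m)$, as $\eps\to0$, to the solution $x$ of the stated equation started at $x_0$. The $W^a$ and $W^{lj}$ are independent standard Wiener processes.

\smallskip\noindent
{\rm(a)} Let $1/4<H\le1/2$ and $\lambda=\eps^H$. Suppose that the finite-dimensional distributions of $B^\eps$ converge to those of $B=\Gamma^{1/2}B^H$, where $B^H$ is a standard fBm in $\R^n$ and $\Gamma$ is a nonnegative definite matrix. Then
\begin{equation}\label{eq:a}
dx=f(x)\,dt+\sigma(x)\circ dB
\end{equation}
if $H<1/2$. If $H=1/2$, the same equation holds in the It\^o sense.

\smallskip\noindent
{\rm(b)} Let $H<1/4$ and $\lambda=\eps^{1/4}$. Then, with no further assumption,
\begin{equation}\label{eq:b}
dx=(f+S_4)(x)\,dt+\sum_aU_a(x)\circ dW^a .
\end{equation}

\noindent
{\rm(c)} Let $H=1/4$ and let $\xi$ be Gaussian with independent components, with $R_{jj}(r)\sim-\frac18\Gamma_jr^{-3/2}$ as $r\to\infty$, where $\Gamma_j>0$. Suppose that $[\sigma_l,\sigma_j]=0$ for all $l,j$ (for instance, $n=1$), and let $\lambda=\eps^{1/4}$. Then
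\begin{equation}\label{eq:c}
dx=(f+S_4)(x)\,dt+\sigma(x)\circ dB+\sum_aU_a(x)\circ dW^a ,
\end{equation}
where $B=\operatorname{diag}(\Gamma_j)^{1/2}B^{1/4}$ is independent of the $W^a$.

\smallskip\noindent
{\rm(d)} Let $\xi$ be as in {\rm(c)}, let $\sigma$ be arbitrary, and let $\lambda=(\eps/|\log\eps|)^{1/4}$. Then
\begin{equation}\label{eq:d}
dx=f(x)\,dt+\sum_{l<j}\sqrt{\Gamma_l\Gamma_j/8}\;[\sigma_l,\sigma_j](x)\circ dW^{lj}.
\end{equation}

In {\rm(a)} and {\rm(c)} the convergence holds jointly with $B^\eps\to B$.
\end{theorem}

For $H=1/2$ we have $\lambda^2=\eps$, so the system without counterterms converges to the It\^o equation with drift $f+S_2$. For OU noise this is the equation of \cite{hmw}. The main content of the theorem is the range $H<1/2$.

The closest earlier results in that range concern equations without delay. Hairer \cite{hairer} discovered that mollified fBm with $H\le1/4$, suitably attenuated, produces a diffusion along the brackets $[\sigma_l,\sigma_j]$. The amplitude $\eps^{1/4}$ comes from his work, and a related effect for the stochastic heat equation is proved in \cite{dareiotis}. Part (b) shows that a diffusion limit is universal: it requires neither Gaussianity nor any scaling limit of the noise. It also shows that a delay creates noise where all brackets vanish. Convergence to an equation driven by fBm was proved for a particular non-Gaussian approximation with $H>1/3$ in \cite{bardina}. To our knowledge, parts (a) for $H<1/2$ and (b) are new in this generality even when all $c_i=0$.

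Other features of the theorem also have precedents. A divergent area is removed from the lead-lag process of fBm in \cite{bruned}. Non-Gaussian noise requires extra counterterms in \cite{hairershen}. An independent Wiener process appears in Riemann sums at $H=1/4$ in \cite{burdzy,reveillac}. For rough path methods in the case $H=1/2$ without delay, see \cite{kelly}.

Section~\ref{sec:noise} gives examples of admissible noises and the basic probabilistic estimate. Theorem~\ref{thm} is proved in Section~\ref{sec:proof}. Section~\ref{sec:discussion} shows that the new terms do not vanish in general and that the counterterms are needed. Section~\ref{sec:conclusion} concludes.

\section{Colored noise process}\label{sec:noise}

A centered Lipschitz function $\zeta_t$ of a stationary OU process satisfies both conditions with $H=1/2$. The process $\zeta_t-\zeta_{t-1}$ satisfies them for every $H>0$, because its integral is bounded in $L^p$. Thus (b) covers noises with exponentially decaying correlations and no power at zero frequency.

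For a given $H<1/2$, consider $\xi_t=\int g(t-s)\,dM_s$, where $M$ is centered and has all moments, $|g(t)|\le C(1+|t|)^{H-3/2}$, and $\int g=0$. The primitive of $g$ is $O((1+|t|)^{H-1/2})$, and both conditions follow from Rosenthal's inequality
\[
\Big\|\int\varphi\,dM\Big\|_p\le C_p\big(\|\varphi\|_{L^2(\R)}+\|\varphi\|_{L^p(\R)}\big),\qquad p\ge2 .
\]
If $g$ vanishes on $(-\infty,0)$ and $t^{3/2-H}g(t)$ converges as $t\to\infty$, then $B^\eps$ converges to an fBm by Lindeberg's theorem (compare \cite{davydov}). For Gaussian $M$, the kernel need only be square integrable near $0$. This includes mollified fractional noise and the fractional OU process, whose covariance at $H=1/4$ has the form required in (c) \cite{cheridito}.

We measure the size and the range of dependence of a random variable $G$ with a single norm. For $p\ge2$ and a time scale $\ell>0$, let
\[
\|G\|_{p,\ell}=\|G\|_p+\sup_{r>0}\,(r/\ell)^{1-\beta}\|G-E_rG\|_p .
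\]
This is nonincreasing in $\ell$. The $L^p$ bound in (iii) below is a classical estimate for functions of independent variables (compare \cite{mcleish}). What we need in addition is that the sum satisfies the same hypothesis at the larger scale $N\ell$, so that the estimate can be iterated.

\begin{lemma}\label{lem:block}
With constants depending only on $p$, $\beta$ and $K$,
\begin{enumerate}
\item[(i)] $\|GG'\|_{p,\ell}\le C\|G\|_{2p,\ell}\|G'\|_{2p,\ell}$;
\item[(ii)] $\|G\circ\theta_u\|_{p,\ell}\le C\|G\|_{p,\ell}$ for $|u|\le K\ell$;
\item[(iii)] $\big\|\sum_{i=0}^{N-1}(G-EG)\circ\theta_{i\ell}\big\|_{p,N\ell}\le C\sqrt N\,\|G\|_{p,\ell}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\|G-E_rG\|_p\le2\|G-\tilde G\|_p$ for every $\F_{[-r,r]}$-measurable $\tilde G$. Also, values of $r$ below a fixed multiple of the scale contribute at most $C\|G\|_p$ to the supremum. For (i), approximate $GG'$ by $E_rG\,E_rG'$. For (ii) and $r\ge2K\ell$, use $(E_{r/2}G)\circ\theta_u$.

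For (iii), assume $\|G\|_{p,\ell}=1$ and write $G-EG=\sum_{j\ge0}D_j$, where
\begin{equation}\label{eq:Dj}
D_0=E_\ell G-EG,\qquad D_j=E_{2^j\ell}G-E_{2^{j-1}\ell}G\quad(j\ge1).
\end{equation}
Then $\|D_j\|_p\le C2^{j(\beta-1)}$. The variables $D_j\circ\theta_{i\ell}$, with $i$ in one residue class modulo $2^{j+2}$, are centered and independent. Applying the Marcinkiewicz--Zygmund inequality in each class gives
\[
\Big\|\sum_{i<N}D_j\circ\theta_{i\ell}\Big\|_p\le C(2^jN)^{1/2}\|D_j\|_p\le C\sqrt N\,2^{j(\beta-1/2)},
\]
which is summable in $j$. Finally, for $r\ge2N\ell$, replacing $G$ by $E_{r/2}G$ makes the sum $\F_{[-r,r]}$-measurable. The error is at most $CN(r/\ell)^{\beta-1}=CN^\beta(r/N\ell)^{\beta-1}$, and $N^\beta\le\sqrt N$.
\end{proof}

\begin{lemma}\label{lem:R}
The covariance $R$ is integrable. Moreover, $\int_\R R=0$ if $H<1/2$, and $\int_\R R=\Gamma$ in case {\rm(a)} with $H=1/2$.
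\end{lemma}

\begin{proof}
Decompose two components of $\xi_0$ as in \eqref{eq:Dj}, with $\ell=1$, into terms $D_j$ and $D'_i$. Suppose $i\le j$; the other case is symmetric. The function $E[D_j\,(D'_i\circ\theta_t)]$ vanishes for $|t|>2^{j+1}$. If $s(t)$ is its sign, its $L^1(\R)$ norm is at most
\[
\|D_j\|_2\,\Big\|\int_{|t|\le2^{j+1}}s(t)\,D_i'\circ\theta_t\,dt\Big\|_2\le C2^{(i+j)/2}\|D_j\|_2\|D'_i\|_2\le C2^{(i+j)(\beta-1/2)} .
\]
Here we used that the covariance of $D_i'\circ\theta_t$ vanishes at lags above $2^{i+1}$. Summing over $i,j$ proves integrability. Hence $L^{-1}\Cov(\int_0^L\xi)\to\int_\R R$. The remaining claims follow from Condition~\ref{c2}, which also gives uniform integrability of $|B^\eps_1|^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm}}\label{sec:proof}

Section~\ref{sec:conv} gives a convergence criterion for rapidly forced ordinary differential equations. In Section~\ref{sec:derive} we remove the delay and bring \eqref{eq:main} to the required form. The hypotheses of the criterion are verified in Section~\ref{sec:verify}. Throughout, $d=3$ in case (a) and $d=4$ in the other cases.

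\subsection{Convergence of solutions of rapidly forced equations}\label{sec:conv}

Let $\V$ be the Lie algebra of smooth vector fields on $\R^m$ that are bounded together with all their derivatives. Let $\g_1,\dots,\g_d$ be finite-dimensional subspaces of $\V$ with $[\g_j,\g_k]\subset\g_{j+k}$ for $j+k\le d$. Their external direct sum $\g$ is a nilpotent Lie algebra, in which brackets of total degree above $d$ are set to zero. It is a group under the Baker--Campbell--Hausdorff (BCH) product
\begin{equation}\label{eq:BCH}
(a*a')_k=a_k+a'_k+Q_k(a,a').
\end{equation}
Here $Q_k$ is a combination of brackets, of total degree $k$, of components of degree less than $k$. We have $Q_1=0$ and $Q_2=\frac12[a_1,a_1']$. Every term of $Q_4$ other than $\frac12[a_2,a_2']$ contains a component of degree one. The dilations $r\cdot a=(r^ka_k)_k$ are automorphisms, and $\g_d$ is central.

The \emph{Magnus functional} $Z(s,t)$ of a locally integrable path $Y$ in $\g$ is the solution at time $t$, started from the identity at time $s$, of the left-invariant equation on $(\g,*)$ with velocity $Y$. It satisfies $Z(s,t)=Z(s,u)*Z(u,t)$, so we may identify it with the path $Z(0,\cdot)$. By \cite{strichartz},
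\begin{equation}\label{eq:magnus}
Z(s,t)=\sum_{j=1}^d\int_{s<u_1<\dots<u_j<t}\mathcal M_j(Y_{u_1},\dots,Y_{u_j})\,du ,
\end{equation}
where the $\mathcal M_j$ are multilinear Lie polynomials, $\mathcal M_1(a)=a$ and $\mathcal M_2(a,a')=\frac12[a,a']$.

For $a\in\g$, let $\hat a=a_1+\dots+a_d\in\V$, and let $\mu_a$ be the time-one flow of $\hat a$. Write $\mu_{st}=\mu_{Z(s,t)}$. For $h>0$ and $t_i=ih\le t<t_{i+1}$, put
\[
\Psi_h(Z)_t=\mu_{t_it}\circ\mu_{t_{i-1}t_i}\circ\dots\circ\mu_{0t_1}(x_0).
\]
The map $\Psi_h:C([0,T],\g)\to C([0,T],\R^m)$ is continuous. The next lemma is a graded version of Davie's estimate \cite{davie}, in the form for flows due to Bailleul \cite{bailleul}.

\begin{lemma}\label{lem:davie}
Let $\frac1{d+1}<\alpha<\frac1d$ and $\nu=(d+1)\alpha$. For every $K$ there are $C,h_0>0$ with the following property. Suppose $Y\in L^4([0,T],\g)$, $|Z_k(s,t)|\le K(t-s)^{k\alpha}$ for all $k,s,t$, and $\dot x_t=\hat Y_t(x_t)+e_t$ with initial value $x_0$. Then, for $h\le h_0$,
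\[
\sup_{t\le T}|x_t-\Psi_h(Z)_t|\le C\Big(h^{\nu-1}+\int_0^T|e_t|\,dt\Big).
\]
\end{lemma}

\begin{proof}
For $a,a'$ in a bounded set, $\mu_{r\cdot a'}\circ\mu_{r\cdot a}-\mu_{r\cdot(a*a')}$ is smooth in $(r,x)\in[0,1]\times\R^m$, with bounded derivatives. By the BCH formula, its Taylor expansion at $r=0$ vanishes through order $d$. Taking $r=h^\alpha$, we get, for $s<u<t\le s+2h$ and $h\le1$,
\[
\|\mu_{ut}\circ\mu_{su}-\mu_{st}\|_{C^1}\le C_1h^\nu,\qquad\|\mu_{st}-\id\|_{C^2}\le Ch^\alpha .
\]
Let $\Phi_{st}$ be the flow of $\hat Y$ and $\Delta(h)=\sup_{t-s\le h}\|\Phi_{st}-\mu_{st}\|_{C^1}$. With $u$ the midpoint of $[s,t]$, write
\begin{align*}
\Phi_{st}-\mu_{ut}\circ\mu_{su}={}&(\Phi_{ut}-\mu_{ut})\circ\Phi_{su}+(\Phi_{su}-\mu_{su})\\
&+(\mu_{ut}-\id)\circ\Phi_{su}-(\mu_{ut}-\id)\circ\mu_{su}.
\end{align*}
It follows that
\[
\Delta(2h)\le\big(2+Ch^\alpha+\Delta(h)\big)\Delta(h)+C_1h^\nu .
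\]
Choose $\vartheta\in(2,2^\nu)$, put $C_2=C_1/(2^\nu-\vartheta)$, and choose $h_0\le1$ with $2+Ch_0^\alpha+C_2h_0^\nu\le\vartheta$. For $h\le h_0$, the bound $\Delta(h)\le C_2h^\nu$ then passes from $h$ to $2h$.

Both $\Phi_{st}$ and $\mu_{st}$ equal $\id+\int_s^t\hat Y$ up to $O((\int_s^t|Y|)^2)$ in $C^1$. So $\Delta(h)=O(h^{3/2})$, with a constant depending on $Y$. Since $\nu<4/3$, the bound $\Delta(h)\le C_2h^\nu$ holds for all sufficiently small $h$, and hence for all $h\le h_0$.

In particular, the maps $\Phi_{st}$, $s\le t\le T$, have Lipschitz constants bounded in terms of $K$ and $T$. A telescoping sum gives $|\Phi_{0t}(x_0)-\Psi_h(Z)_t|\le Ch^{\nu-1}$. Finally, $x_t-\Phi_{0t}(x_0)=\int_0^tD\Phi_{st}(x_s)e_s\,ds$.
\end{proof}

\begin{lemma}\label{lem:conv}
Let $Y^\eps$ be random elements of $L^4([0,T],\g)$ with Magnus functionals $Z^\eps$. Let $\dot x^\eps_t=\hat Y^\eps_t(x^\eps_t)+e^\eps_t$ with initial value $x_0$, where $\int_0^T|e^\eps_t|\,dt\to0$ in probability. Suppose that, for some $\alpha>\frac1{d+1}$ and all $p,k$,
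\begin{equation}\label{eq:tight}
\|Z^\eps_k(s,t)\|_p\le C_p(t-s)^{k\alpha}\quad\text{uniformly in }\eps .
\end{equation}
Then $Z^\eps$ is tight in $C([0,T],\g)$. If $Z^\eps\to Z$ in law, then $\Psi(Z)=\lim_{h\to0}\Psi_h(Z)$ exists in probability, and $x^\eps\to\Psi(Z)$ in law, jointly with any variables that converge jointly with $Z^\eps$. If $Z^\eps\to Z$ in probability, then $x^\eps\to\Psi(Z)$ in probability.
\end{lemma}

\begin{proof}
The group $\g$ has a left-invariant metric in which the distance from $0$ to $a$ is comparable to $\sum_k|a_k|^{1/k}$ \cite{hebisch}. By Kolmogorov's criterion in this metric, the H\"older constants of $Z^\eps$ of any order below $\alpha$ are bounded in probability. This gives tightness. By Lemma~\ref{lem:davie} it also gives, for every $\eta>0$,
\[
\lim_{h\to0}\limsup_{\eps\to0}P\Big[\sup_{t\le T}|x^\eps_t-\Psi_h(Z^\eps)_t|>\eta\Big]=0 .
\]
Since each $\Psi_h$ is continuous, the portmanteau theorem shows that $\Psi_h(Z)$ is Cauchy in probability. The claims follow by letting $\eps\to0$ and then $h\to0$.
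\end{proof}

\subsection{Derivation of the limiting equation}\label{sec:derive}

Let $S^\circ=\frac12\sum_{j,l}(\int_\R R_{lj})(D\sigma_j)\sigma_l$. By Lemma~\ref{lem:R}, this vanishes if $H<1/2$ and is the Stratonovich correction if $H=1/2$. The process $z_u=x^\eps_{\eps u}$ solves
\begin{equation}\label{eq:micro}
\dot z_u=\lambda\,\sigma(z_{u-c_1},\dots,z_{u-c_q})\xi_u-\lambda^2P_2(z_u)-\lambda^3P_3(z_u)+\eps\,b(z_u),
\end{equation}
where
\[
P_2=S_2-S^\circ,\qquad P_3=\mathbf 1_{H<1/3}\,S_3,\qquad b=f-S^\circ-\mathbf 1_{H=1/3}\,S_3 .
\]
Since $S_3$ has not yet been chosen, we first allow any fixed $P_3\in\V$ and any $b\in\V$.

A \emph{local polynomial} is a finite sum of processes of the form
\[
\eta_u=\int\xi^{j_1}_{u-r_1}\cdots\xi^{j_k}_{u-r_k}\,\pi(dr),\qquad k\ge0,
\]
where $\pi$ is a finite signed measure with compact support. By Condition~\ref{c1} and Lemma~\ref{lem:block}, $\|\eta_0\|_{p,1}<\infty$ for all $p$. Put $c^*=\max_ic_i$. The following expansion is a random analogue of the slow manifold expansion for equations with small delay \cite{chicone}. It does not differentiate the noise.

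\begin{lemma}\label{lem:normal}
There are random vector fields $F_k(u)=F_k(0)\circ\theta_u$, $k\ge1$, not depending on $\lambda$, $\eps$ or $b$, with the following properties. Each is a finite sum of elements of $\V$ multiplied by local polynomials of degree at most $k$. For $\lambda\le1$ and almost every $u\ge kc^*$,
\begin{equation}\label{eq:normal}
\dot z_u=\sum_{j=1}^k\lambda^jF_j(u)(z_u)+\eps b(z_u)+e_k(u),\qquad\|e_k(u)\|_p\le C\big(\lambda^{k+1}+\lambda\eps\|b\|_\infty\big).
\end{equation}
The first two fields are
\begin{equation}\label{eq:F12}
F_1(u)=\sum_j\xi^j_u\sigma_j,\qquad
F_2(u)=-\sum_{i,j,l}\Big(\xi^j_u\int_{u-c_i}^u\xi^l_v\,dv\Big)\partial_i\sigma_j\,\sigma_l-P_2 .
\end{equation}
The field $F_3+P_3$ does not depend on $P_3$. If $P_3=0$, replacing $\xi$ by $-\xi$ multiplies $F_k$ by $(-1)^k$.
\end{lemma}

\begin{proof}
For $k=0$, \eqref{eq:normal} holds because the coefficients are bounded. Assume it for $k$, and let $u\ge(k+1)c^*$. Write $O_k$ for any term whose $L^p$ norms are $O(\lambda^{k+1}+\eps\|b\|_\infty)$. Regard $V_s=\sum_{j\le k}\lambda^jF_j(s)$ as a first order differential operator. For smooth $\varphi$ with bounded derivatives and $u-c^*\le v\le u$,
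\[
\varphi(z_v)=\varphi(z_u)-\int_v^u(V_s\varphi)(z_s)\,ds+O_k .
\]
We apply this identity repeatedly to its own integrand, using H\"older's inequality for the random coefficients. The $(k+1)$-fold integral is $O_k$, and so
\[
z_{u-c_i}=z_u+\sum_{j=1}^k(-1)^j\int_{u-c_i<s_1<\dots<s_j<u}(V_{s_j}\cdots V_{s_1}\id)(z_u)\,ds+O_k .
\]
Insert this in \eqref{eq:micro} and expand $\sigma$ to order $k$ around $(z_u,\dots,z_u)$. Then $\dot z_u-\eps b(z_u)$ equals a polynomial in $\lambda$ of degree $k+1$, up to an error $\lambda O_k$.

The coefficient of $\lambda^j$ involves only $F_1,\dots,F_{j-1}$, through a formula that does not depend on $k$. For $j\le k$ it is therefore $F_j$, and for $j=k+1$ it defines $F_{k+1}$. The remaining assertions are read off from this recursion.
\end{proof}

Let $\g_1$ be the span of the $\sigma_j$. Choose $\g_2,\dots,\g_d$ successively, so that $\g_k$ contains the values of $F_k$ and the required brackets, and $\g_d$ also contains $f$ and $S^\circ$. Let $\Omega(s,t)$ be the Magnus functional of $(F_1,\dots,F_d)$. Thus
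\begin{equation}\label{eq:O12}
\Omega_1(0,L)=\int_0^LF_1,\qquad\Omega_2(0,L)=\int_0^LF_2+\frac12\iint_{0<u<v<L}[F_1(u),F_1(v)]\,du\,dv .
\end{equation}
Let $\Omega_3^0$ be the third component computed with $P_3=0$, so that $\Omega_3(0,L)=\Omega^0_3(0,L)-LP_3$. We define
\begin{equation}\label{eq:S3}
S_3=\begin{cases}0,&H>1/3,\\ \eps\,E\,\Omega^0_3(0,1/\eps),&H=1/3,\\ \lim_{L\to\infty}L^{-1}E\,\Omega^0_3(0,L),&H<1/3.\end{cases}
\end{equation}
For symmetric noise, $E\Omega^0_3=0$ by parity. With this choice of $S_3$, in cases (b) and (c) we define $S_4\in\g_4$ and $U_a\in\g_2$ by
\begin{equation}\label{eq:S4}
S_4=\lim_{L\to\infty}\frac{E\,\Omega_4(0,L)}L,\qquad\sum_aU_a\otimes U_a=\lim_{L\to\infty}\frac{\Cov\Omega_2(0,L)}L .
\end{equation}
We prove below that these limits exist.

Returning to the original time, $x^\eps$ solves an equation of the form considered in Lemma~\ref{lem:conv}, with $Y^\eps_k(t)=\eps^{-1}\lambda^kF_k(t/\eps)+\mathbf 1_{k=d}\,b$. Its Magnus functional is
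\begin{equation}\label{eq:Zeps}
Z^\eps_k(s,t)=\lambda^k\Omega_k(s/\eps,t/\eps)+\mathbf 1_{k=d}\,(t-s)\,b .
\end{equation}
On the initial interval $u\le dc^*$ we simply have $\|e_d(u)\|_p\le C\lambda$. Therefore
\begin{equation}\label{eq:error}
E\int_0^T|e^\eps_t|\,dt\le C\big(\lambda+\lambda^{d+1}/\eps+\lambda\|b\|_\infty\big).
\end{equation}

\subsection{Verifying the conditions of Lemma~\ref{lem:conv}}\label{sec:verify}

Fluctuations will be controlled by Lemma~\ref{lem:block}, and means by the following standard fact about almost additive functions.

\begin{lemma}\label{lem:additive}
Let $g$ map $(0,\infty)$ into a finite-dimensional space and be bounded on bounded sets. Suppose that $|g(L+L')-g(L)-g(L')|\le C(L+L')^\gamma$ for all $L,L'>0$. If $0<\gamma<1$, then $g(L)=Lv+O(L^\gamma)$ for some vector $v$. If $\gamma=1$, then
\[
|g(L)/L-g(N)/N|\le C'(1+|\log(L/N)|)\qquad\text{for all }L,N>0 .
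\]
\end{lemma}

\begin{proof}
Doubling $L$ changes $g(L)/L$ by at most $CL^{\gamma-1}$. If $\gamma<1$, then $\lim_j2^{-j}g(2^jL)$ exists and is within $O(L^\gamma)$ of $g(L)$. It is additive and locally bounded, hence linear.

If $\gamma=1$, subtract a linear function so that $g(N)=0$, and let $A=\sup_{(0,N]}|g|$. For $L\le N/2$ we have $|g(L)|\le A/2+CN/2$. For $N/2<L<N$ we have $|g(L)|\le|g(N-L)|+CN$. So $A\le3CN$. This proves the claim for $N/2<L\le N$, and the general case follows by doubling or halving $L$.
\end{proof}

\subsubsection{Bounds on $\Omega$}

Let $w(L)=L^H$ in case (a), $w(L)=L^{1/4}$ in cases (b) and (c), and $w(L)=(L\log eL)^{1/4}$ in case (d). In every case $\lambda w(1/\eps)\to1$.

\begin{lemma}\label{lem:main}
The limits in \eqref{eq:S3} and \eqref{eq:S4} exist. For $k\le d$, $p\ge2$ and $L\ge1$,
\begin{equation}\label{eq:bounds}
\|\Omega_k(0,L)-E\Omega_k(0,L)\|_{p,L}\le C_pw(L)^k,\qquad|E\Omega_k(0,L)|\le Cw(L)^k .
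\end{equation}
The only exception is the bound on the mean when $H=1/3$ and $k=3$, which is replaced by
\begin{equation}\label{eq:third}
\big|L^{-1}E\Omega_3(0,L)-S_3\big|\le C(1+|\log\eps L|),\qquad L>0 .
\end{equation}
If $H=1/2$, then $E\Omega_2(0,L)=o(L)$. In case {\rm(d)}, $E\Omega_4(0,L)=O(L)$ and
\begin{equation}\label{eq:logvar}
\frac{\Cov\Omega_2(0,L)}{L\log L}\longrightarrow\sum_{l<j}\frac{\Gamma_l\Gamma_j}8\,[\sigma_l,\sigma_j]\otimes[\sigma_l,\sigma_j].
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: decomposition into scales.}
By \eqref{eq:magnus} and Lemma~\ref{lem:block}, $\|\Omega_k(0,L)\|_{p,1}\le CL$ for $L\le2$. Let $L\ge1$ and $r\ge2L$. By Condition~\ref{c1}, $\int_0^L\xi$ is within $CLr^{\beta-1}=CL^\beta(r/L)^{\beta-1}$ in $L^p$ of an $\F_{[-r,r]}$-measurable variable. With Condition~\ref{c2} this gives
\begin{equation}\label{eq:O1}
\|\Omega_1(0,L)\|_{p,L}\le CL^H,\qquad L\ge1,
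\end{equation}
which proves \eqref{eq:bounds} for $k=1$.

For $L,L'>0$, write $\bar L=L+L'$ and $Q_k(L,L')=Q_k(\Omega(0,L),\Omega(L,\bar L))$. By \eqref{eq:BCH},
\begin{equation}\label{eq:chen}
\Omega_k(0,\bar L)=\Omega_k(0,L)+\Omega_k(0,L')\circ\theta_L+Q_k(L,L').
\end{equation}
Suppose that \eqref{eq:bounds} is known in degrees below $k$. Parts (i) and (ii) of Lemma~\ref{lem:block} then give, for $\bar L\ge1$,
\begin{equation}\label{eq:Q}
\|Q_k(L,L')\|_{p,\bar L}\le Cw(\bar L)^k,\qquad\|Q_2(L,L')\|_{p,\bar L}\le C\bar L^{2H}.
\end{equation}
For $\bar L\le1$, the additivity defects of $E\Omega_k(0,\cdot)$ and $\Cov\Omega_k(0,\cdot)$ are $O(\bar L^2)$. So only $\bar L\ge1$ matters when we apply Lemma~\ref{lem:additive}.

Given $L\ge1$, write $L=2^J\ell_0$ with $1\le\ell_0<2$, and put $\ell_j=2^j\ell_0$. Repeated bisection in \eqref{eq:chen} yields
\begin{equation}\label{eq:bisect}
\Omega_k(0,L)=\sum_{j=0}^J\ \sum_{0\le i<L/\ell_j}G_j\circ\theta_{i\ell_j},
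\end{equation}
where $G_0=\Omega_k(0,\ell_0)$ and $G_j=Q_k(\ell_{j-1},\ell_{j-1})$ for $j\ge1$. By Lemma~\ref{lem:block}(iii),
\begin{equation}\label{eq:scales}
\|\Omega_k(0,L)-E\Omega_k(0,L)\|_{p,L}\le C\sum_{j=0}^J(L/\ell_j)^{1/2}\|G_j\|_{p,\ell_j}.
\end{equation}

\emph{Step 2: degree two.}
By \eqref{eq:F12}, \eqref{eq:O12} and the integrability of $R$, $L^{-1}E\Omega_2(0,L)$ converges to
\[
-\sum_{i,j,l}\Big(\int_0^{c_i}R_{lj}\Big)\partial_i\sigma_j\,\sigma_l-P_2+\frac12\sum_{j,l}\Big(\int_0^\infty R_{lj}\Big)[\sigma_l,\sigma_j].
\]
The last term equals $\sum_{j,l}(\int_0^\infty R_{lj})(D\sigma_j)\sigma_l-S^\circ$, and $D\sigma_j=\sum_i\partial_i\sigma_j$. So the limit is $S_2-S^\circ-P_2=0$. If $H<1/2$, then \eqref{eq:Q} and Lemma~\ref{lem:additive} improve this to
\begin{equation}\label{eq:mean2}
E\Omega_2(0,L)=O(L^{2H}).
\end{equation}

For $k=2$, the right side of \eqref{eq:scales} is at most $CL^{1/2}\sum_j\ell_j^{2H-1/2}$. This is $O(L^{2H})$ in case (a), where the largest scale dominates. It is $O(L^{1/2})$ in case (b), where the smallest scale dominates. In case (c) we have $Q_2=0$, so only $j=0$ contributes. Thus \eqref{eq:bounds} holds for $k=2$ in these three cases.

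In cases (b)--(d), replace each $G_j$ in \eqref{eq:bisect} by $E_\rho G_j$, where $\rho>0$. The error is at most $C\sum_j(L/\ell_j)\,\ell_j^{2H}(\rho/\ell_j)^{H-1}$, with only $j=0$ present in case (c). Hence, for $0<L\le\bar L$ and $\bar L\ge1$,
\begin{equation}\label{eq:local}
\big\|\Omega_2(0,L)-E[\Omega_2(0,L)\,|\,\F_{[-\rho,L+\rho]}]\big\|_p\le C(\bar L/\rho)^{1-H}\bar L^\gamma ,
\end{equation}
where $\gamma=2H$ in cases (b) and (d), and $\gamma=1/4$ in case (c).

\emph{Step 3: the covariance in cases {\rm(b)} and {\rm(c)}.}
Here $\gamma<1/2$. Put $\kappa=(1/2-\gamma)/3$. We claim that, for $\bar L=L+L'\ge1$,
\begin{equation}\label{eq:adjacent}
\big|\Cov\big(\Omega_2(0,L),\Omega_2(L,\bar L)\big)\big|\le C\bar L^{1-\kappa}.
\end{equation}
Both variables are $O(\bar L^{1/2})$ in $L^2$. Take $\rho=\bar L^{1-2\kappa}$. If $L'\le3\rho$, the second variable is $O(\bar L^{1/2-\kappa})$, and the claim follows.

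Otherwise, replace the second variable by $\Omega_2(L+3\rho,\bar L)$. By \eqref{eq:chen}, the $L^2$ error is $O(\rho^{1/2}+\bar L^\gamma)$. Then use \eqref{eq:local} to make the two variables measurable with respect to $\F_{[-\rho,L+\rho]}$ and $\F_{[L+2\rho,\bar L+\rho]}$, with an error $O(\bar L^{2\kappa+\gamma})$. The new variables are independent, and all the errors are $O(\bar L^{1/2-\kappa})$. This proves \eqref{eq:adjacent}.

By \eqref{eq:chen}, \eqref{eq:adjacent} and $\|Q_2(L,L')\|_2\le C\bar L^\gamma$, the function $\Cov\Omega_2(0,\cdot)$ has additivity defect $O(\bar L^{1-\kappa})$. Lemma~\ref{lem:additive} gives the second limit in \eqref{eq:S4}.

\emph{Step 4: the covariance in case {\rm(d)}.}
Let $X_t=\int_0^t\xi$. Since $\int_0^\infty R_{jj}=0$, we have $|\int_0^tR_{jj}|\le Ct^{-1/2}$ and
\begin{equation}\label{eq:var}
v_j(t):=E(X^j_t)^2=-2\int_0^t\!\int_s^\infty R_{jj}(r)\,dr\,ds\sim\Gamma_jt^{1/2}.
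\end{equation}
As $R$ is diagonal, the bracket in \eqref{eq:O12} has mean zero, and Step 2 shows that $EF_2=0$. These facts also hold in case (c).

By Lemma~\ref{lem:block}, $\int_0^LF_2=O(L^{1/2})$ in $L^2$, and the same is true of $X^l_LX^j_L$. Up to such terms,
\[
\Omega_2(0,L)=\sum_{l<j}I_{lj}\,[\sigma_l,\sigma_j],\qquad I_{lj}=\int_0^LX^l_u\xi^j_u\,du .
\]
The $I_{lj}$, $l<j$, are centered and uncorrelated. By independence of the components,
\begin{align*}
EI_{lj}^2&=\frac12\int_0^L\!\!\int_0^L\big(v_l(u)+v_l(u')-v_l(|u-u'|)\big)R_{jj}(u-u')\,du\,du'\\
&=\int_0^Lv_l(u)\Big(\int_0^uR_{jj}+\int_0^{L-u}R_{jj}\Big)du-\int_0^L(L-r)v_l(r)R_{jj}(r)\,dr .
\end{align*}
The first term is $O(L)$. Since $v_l(r)R_{jj}(r)\sim-\Gamma_l\Gamma_j/(8r)$, we obtain \eqref{eq:logvar}.

All $L^p$ norms are equivalent on the second Wiener chaos, so $\|\Omega_2(0,L)\|_p\le Cw(L)^2$. Using \eqref{eq:local} with $\rho=r/2$ for $r\ge2L$, we get \eqref{eq:bounds} for $k=2$.

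\emph{Step 5: degree three.}
For $k\ge3$ and $1\le\ell\le L$ we have $w(\ell)^k\le(\ell/L)^{3/4}w(L)^k$. Hence \eqref{eq:Q} and \eqref{eq:scales} give the first bound in \eqref{eq:bounds} for $k=3$. They give it for $k=4$ once the mean in degree three is controlled.

In cases (c) and (d) that mean is zero by parity. If $H>1/3$, taking expectations in \eqref{eq:bisect} gives $|E\Omega_3(0,L)|\le C\sum_j(L/\ell_j)\ell_j^{3H}\le CL^{3H}$. In the remaining cases, $E\Omega_3^0(0,\cdot)$ has additivity defect $O(w(\bar L)^3)$, by \eqref{eq:Q}. If $H=1/3$, Lemma~\ref{lem:additive} with $N=1/\eps$ gives \eqref{eq:third}. If $H<1/3$, it gives the limit in \eqref{eq:S3} and
\[
E\Omega_3(0,L)=E\Omega^0_3(0,L)-LS_3=O(w(L)^3).
\]
There is no circularity here, because $\Omega_1$ and $\Omega_2$ do not depend on $P_3$.

\emph{Step 6: the mean in degree four.}
In case (b), each term of $Q_4(L,L')$ containing a component of degree one is $O(\bar L^{H+3/4})$ in $L^1$, by \eqref{eq:O1}. The remaining term has mean $O(\bar L^{1-\kappa}+\bar L^{4H})$, by \eqref{eq:adjacent} and \eqref{eq:mean2}. All these exponents are below one, so Lemma~\ref{lem:additive} gives the limit $S_4$.

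In cases (c) and (d) we use \eqref{eq:magnus}. The terms containing only $F_1$ form the fourth component of the Magnus functional of $F_1$. Replacing $\xi_u$ by $-\xi_{L-u}$ preserves the law of $\xi$ and replaces this functional by its group inverse, which is its negative. So these terms have total mean zero.

The other terms contain factors $F_k$ of degrees $(4)$, $(1,3)$, $(2,2)$ or $(1,1,2)$, in some order. Apply Wick's formula to their integrands. Pairings that do not connect all the time variables contribute nothing, since $EF_1=EF_2=0$. As $R$ is bounded and integrable, each connected pairing gives an integrable function of the differences of the time variables. By dominated convergence, $L^{-1}E\Omega_4(0,L)$ converges.
\end{proof}

\subsubsection{The error term and tightness}

By \eqref{eq:third} with $L=1$, we have $S_3=O(|\log\eps|)$ when $H=1/3$. Otherwise $b$ is fixed. Since $\lambda^{d+1}/\eps\to0$ in every case, the right side of \eqref{eq:error} tends to zero.

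Let $\bar H=\max(H,1/4)$ and fix $\alpha$ with $\frac1{d+1}<\alpha<\min(\bar H,\frac1d)$. For $\eps\le h\le T$ we have $\lambda^kw(h/\eps)^k\le Ch^{k\bar H}$. For $h\le\eps$,
\[
\|\lambda^k\Omega_k(0,h/\eps)\|_p\le C\eps^{k\alpha}(h/\eps)\le Ch^{k\alpha}.
\]
When $H=1/3$, \eqref{eq:third} gives $|EZ^\eps_3(0,h)-hf|\le Ch(1+|\log h|)$ for all $h>0$. Together with \eqref{eq:Zeps} and \eqref{eq:bounds}, these bounds prove \eqref{eq:tight} for every $T$.

\subsubsection{Convergence of $Z^\eps$}

Let $Z$ be a subsequential limit in law of $Z^\eps$ in $C([0,\infty),\g)$. In cases (a) and (c) we take the limit jointly with $B^\eps$. This family is tight by Condition~\ref{c2}, and it converges to $B$, by assumption in (a) and by \eqref{eq:var} in (c). By \eqref{eq:tight}, all moments of the $Z^\eps_k(s,t)$ converge along the subsequence.

We will construct, on the probability space of $Z$, the limit $Z'$ of the Magnus functionals of the piecewise linear approximations to the limiting equation, and prove that $Z=Z'$.

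Call a continuous square integrable functional $Z$ \emph{tame in degree $k$} if two properties hold for dyadic rationals $s<t$. First, $EZ_k(s,t)$ depends only on $t-s$. Second, with $t_i=s+i2^{-j}$,
\[
\sum_{s\le t_i<t}\big(Z_k(t_i,t_{i+1})-EZ_k(t_i,t_{i+1})\big)\to0\quad\text{in $L^2$ as }j\to\infty .
\]
For our limit $Z$, Lemma~\ref{lem:block}(iii) and \eqref{eq:bounds} bound this sum by $C2^{j/2}2^{-jk\bar H}$ in $L^2$. So $Z$ is tame in degrees $2,3$ in case (a), and in degrees $3,4$ otherwise. The next observation is elementary; related uniqueness results for lifts of fBm are in \cite{chevyrev}.

\begin{lemma}\label{lem:unique}
If $Z$ and $Z'$ agree in degrees below $k$ and are both tame in degree $k$, then $Z_k(s,t)-Z'_k(s,t)=(t-s)v$ for a deterministic $v\in\g_k$.
\end{lemma}

\begin{proof}
By \eqref{eq:BCH}, the difference is additive over adjacent intervals. By tameness, it equals its mean when $s,t$ are dyadic. This mean is an additive function of $t-s$, hence linear on the dyadic rationals. Continuity gives the claim.
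\end{proof}

\emph{Case {\rm(a)}.} Here $Z_1(0,t)=\sigma B_t$. Let $B^{(J)}$ be the piecewise linear interpolation of $B$ with mesh $2^{-J}$. For $H>1/4$, its iterated integrals of order $k\le3$ over $[s,t]$ converge in every $L^p$. They are bounded in $L^p$ by $C(t-s)^{k\alpha}$, uniformly in $J$ and $s<t\le T$; see \cite{coutin} and \cite[Chapter 15]{friz}. So the Magnus functionals $Z^{(J)}$ of $(\sigma\dot B^{(J)},0,0)$ converge and satisfy \eqref{eq:tight}. Let $Z'$ be their limit, with $(t-s)(f-S^\circ)$ added in degree three.

All components of $Z^{(J)}$ are centered. In odd degrees this follows from the symmetry $B\mapsto-B$, and in degree two from the independence of the components of $B^H$.

Tameness is a property of the law. To check it for $Z'$, we may therefore represent $B^H$ as the Mandelbrot--Van Ness moving average of a Wiener process, which gives $\|B_\ell\|_{p,\ell}\le C\ell^H$ for all $\ell>0$. Apply the bisection \eqref{eq:bisect} to $Z^{(J)}$, down to the scale $2^{-J}$, where the components of degree two and three vanish. Since $2H>1/2$, \eqref{eq:scales} gives, first for $k=2$ and then for $k=3$,
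\[
\|Z^{(J)}_k(0,\ell)\|_{p,\ell}\le C\ell^{kH},\qquad\ell=2^{-j}\ge2^{-J}.
\]
This bound survives the limit $J\to\infty$. By Lemma~\ref{lem:block}(iii), $Z'$ is tame in degrees two and three.

Apply Lemma~\ref{lem:unique} with $k=2$. Then $tv=EZ_2(0,t)$. By Lemma~\ref{lem:main}, this is zero if $H=1/2$, and it is $O(t^{2H})$ as $t\to\infty$ if $H<1/2$. So $v=0$.

Now apply it with $k=3$. Then $tv=EZ_3(0,t)-t(f-S^\circ)$. If $H\ne1/3$, this is $O(t^{3H})$ on all of $(0,\infty)$, and letting $t\to0$ or $t\to\infty$ gives $v=0$. If $H=1/3$, it vanishes at $t=1$ by \eqref{eq:S3}. Hence $Z=Z'$.

\smallskip
\emph{Cases {\rm(b)--(d)}.} Put $A_t=Z_1(0,t)$ and $W_t=Z_2(0,t)$. In case (c) we have $A=\sigma B$, and in the other cases $A=0$ by \eqref{eq:O1}. The values of $A$ commute, so $Z_2$ is additive. Thus $W$ is continuous and has stationary increments. Its mean is linear and $O(t^{1/2})$, hence zero.

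Apply \eqref{eq:local} with $\bar L=T/\eps$ and $\rho=\eta/\eps$, for fixed $T,\eta>0$. In each case $\lambda^2\eps^{-\gamma}\to0$. So increments of $W$ over intervals at mutual distance greater than $2\eta$ are independent. By continuity, $W$ has independent increments. It is therefore a Wiener process in $\g_2$, with covariance given by \eqref{eq:S4} or \eqref{eq:logvar}.

In case (c), $B^\eps$ lies in the first Wiener chaos of $\xi$ and $Z^\eps_2$ lies in the second. We use the Peccati--Tudor theorem \cite[Theorem 6.2.3]{nourdin}: if each component of a vector lies in a fixed chaos and the covariances converge, then componentwise convergence to a normal law implies joint convergence to a normal law. So $B$ and $W$ are jointly Gaussian and uncorrelated, hence independent.

Let $\bar b=f+S_4$ in cases (b) and (c), and $\bar b=f$ in case (d). Write $A_{st}=A_t-A_s$, and similarly for $W$. For piecewise smooth $A$ with commuting values and piecewise smooth $W$, variation of constants shows that the Magnus functional of $(\dot A,\dot W,0,\bar b)$ is $\Xi(s,t)*A_{st}$, where
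\begin{align}
\Xi(s,t)={}&W_{st}+\int_s^t[A_{su},dW_u]+\frac12\int_s^t[A_{su},[A_{su},dW_u]]\notag\\
&+\frac12\int_s^t[W_{su},dW_u]+(t-s)\bar b .\label{eq:Xi}
\end{align}
Indeed, $\Xi$ is the Magnus functional of $u\mapsto e^{\operatorname{ad}A_{su}}\dot W_u+\bar b$. For our independent processes $A$ and $W$, define $Z'$ by the same formula with It\^o integrals.

The Magnus functionals of the dyadic interpolations of $(A,W)$ converge to $Z'$ in $L^p$ for fixed $s,t$, and satisfy \eqref{eq:tight} with $\alpha=1/4$. For the last integral in \eqref{eq:Xi}, this is the classical approximation of L\'evy's area. For the other two, note that $\int\varphi\,dW^{(J)}=\int(\Pi_J\varphi)\,dW$, where $\Pi_J$ is the orthogonal projection in $L^2(\R_+)$ onto dyadic step functions. Then condition on $A$ and use the It\^o isometry, together with $\|A^{(J)}_{su}\|_p\le C(u-s)^{1/4}$.

Given $A$, the variables $Z'_3(s,t)$ and $Z'_4(s,t)-(t-s)\bar b$ are centered, and they are independent over nonoverlapping intervals. Their $L^2$ norms are $O((t-s)^{3/4})$ and $O(t-s)$. So $Z'$ is tame in degrees three and four. By Lemma~\ref{lem:main}, $EZ_3(0,t)=O(t^{3/4})$ and $EZ_4(0,t)=t\bar b$ for all $t>0$. Two applications of Lemma~\ref{lem:unique} give $Z=Z'$.

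\begin{proof}[Completion of the proof of Theorem~\ref{thm}]
Every subsequential limit of $Z^\eps$ has the law of $Z'$, jointly with $B$ in cases (a) and (c). By Lemma~\ref{lem:conv}, $x^\eps\to\Psi(Z')$ in law.

The Magnus functionals of the piecewise linear approximations are tight and converge to $Z'$ in probability at fixed times. So they converge uniformly in probability. By Lemma~\ref{lem:conv} again, the corresponding solutions converge in probability to $\Psi(Z')$. Thus $\Psi(Z')$ is the solution of the limiting equation. When $H=1/2$, we have obtained the Stratonovich equation with drift $f-S^\circ$, which is the It\^o equation with drift $f$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\emph{Comparison with OU noise.} The system of \cite{hmw} has $q=m$, with $\sigma$ depending only on the $i$th coordinate of its $i$th argument. The noise components are independent, with $R_{jj}(r)=e^{-|r|/k_j}/(2k_j)$ and $\tau_j=k_j\eps$. The coefficients in \eqref{eq:S2} are then $\frac12e^{-\delta_i/\tau_j}$. They lie between the It\^o value $0$ and the Stratonovich value $\frac12$.

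For $H<1/2$ and $\lambda=\eps^H$, the corresponding coefficient is $\eps^{2H-1}\int_c^\infty R$. For fractional OU noise and large $\delta/\tau$, this is approximately $-H\delta^{2H-1}$. It is negative and unbounded, so it is not described by any interpolation between the two conventions.

In case (a), $x$ is a function of $B$. If the noises are coupled so that $B^\eps\to B$ in probability, the joint convergence therefore gives $x^\eps\to x$ in probability, as in \cite{hmw}.

\smallskip
\emph{A delay creates noise.} Let $m=n=q=1$ and $H<1/4$. If $c=0$, then $\Omega_k=0$ for all $k\ge2$, and \eqref{eq:b} is the deterministic equation $\dot x=f(x)$. If $c>0$, then by \eqref{eq:F12} the limit is
\[
dx=(f+S_4)(x)\,dt+\kappa_c\,\sigma(x)\sigma'(x)\circ dW ,
\]
where $\kappa_c^2$ is the asymptotic variance of the integral of $\xi_u\int_{u-c}^u\xi$. For Gaussian noise with $R(r)=\int e^{i\omega r}s(\omega)\,d\omega$, Wick's formula gives
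\[
\kappa_c^2=4\pi\int_\R\Big(\frac{\sin c\omega}{\omega}\Big)^2s(\omega)^2\,d\omega .
\]
This is positive for every $c>0$ unless $\xi=0$. The same term appears in \eqref{eq:c}. At $H=1/4$, a scalar system driven by one noise thus converges to an equation driven by two independent noises.

\smallskip
\emph{Skewness creates a drift.} Again let $m=n=q=1$, with $H<1/3$, and suppose that $\sigma(x)=x$ on an open interval. All brackets vanish there. Write $(\mathcal A\eta)_u=\int_{u-c}^u\eta$. On that interval, the recursion of Lemma~\ref{lem:normal} gives
\[
S_3(x)=x\,E\Big[\xi_0\Big(\tfrac12(\mathcal A\xi)_0^2+\big(\mathcal A(\xi\,\mathcal A\xi)\big)_0\Big)\Big]=\tfrac32c^2\big(E\xi_0^3+o(1)\big)\,x
\]
as $c\to0$. So $S_3\ne0$ for skewed noise and small $c>0$. Below $H=1/3$, the covariance of the noise no longer determines the counterterms.

\smallskip
\emph{The counterterms are needed.} Let $f=0$ and $H<1/2$. The noise also satisfies the hypotheses of (a) for every $H'\in(\bar H,1/2]$, with $B=0$. Taking $H'=1/2$ shows that, without counterterms, $z_{t/\lambda^2}$ converges to the flow of $S_2$.

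If $H<1/3$, taking $H'=1/3$ shows that $z_{t/\lambda^3}$ converges to the flow of $S_3$ when only $S_2$ is subtracted. For this we take as drift the convergent family $\eps E\Omega_3^0(0,1/\eps)$ in $\g_3$, which does not affect the proof.

In these ranges, $\lambda^{-2}$ and $\lambda^{-3}$ are much shorter than the time scale $1/\eps$ of the theorem. Omitting a counterterm that is nonzero at $x_0$ therefore destroys tightness. In the same way, for $H<1/4$ the amplitude $\lambda=\eps^H$ would run the diffusion \eqref{eq:b} at the divergent speed $\eps^{4H-1}$.

The counterterms can also vanish by symmetry. An example is $m=q=1$ and $\sigma=(\cos,\sin)$, with two independent copies of a symmetric noise. Theorem~\ref{thm} then describes the unmodified system.

\section{Conclusion}\label{sec:conclusion}

We have found the small delay and correlation time limit for weakly dependent stationary noise with any exponent $0<H\le1/2$. There are three thresholds. Below $1/2$ the noise-induced drift of \cite{hmw} diverges. Below $1/3$ a second drift, caused by asymmetry of the noise, diverges too. Below $1/4$ the quadratic fluctuations of the noise dominate the noise itself, and the limit is a Markov diffusion. For this reason the sequence of noise-induced drifts stops at fourth order, however small $H$ is. Non-Gaussian noise at $H=1/4$, and delays much longer than the correlation time, are not covered by our theorem.

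\begin{thebibliography}{99}

\bibitem{bailleul} I.~Bailleul. Flows driven by rough paths. {\em Rev. Mat. Iberoam.}, 31:901--934, 2015.

\bibitem{bardina} X.~Bardina, C.~Rovira, and S.~Tindel. Weak approximation of fractional SDEs: the Donsker setting. arXiv:0907.3030, 2009.

\bibitem{besalu} M.~Besal\'u, G.~Binotto, and C.~Rovira. Convergence of delay equations driven by a H\"older continuous function of order $\beta\in(\frac13,\frac12)$. arXiv:2002.07455, 2020.

\bibitem{bruned} Y.~Bruned, I.~Chevyrev, and P.~K. Friz. Examples of renormalized SDEs. In {\em Stochastic Partial Differential Equations and Related Fields}. Springer, 2018.

\bibitem{burdzy} K.~Burdzy and J.~Swanson. A change of variable formula with It\^o correction term. {\em Ann. Probab.}, 38:1817--1869, 2010.

\bibitem{cheridito} P.~Cheridito, H.~Kawaguchi, and M.~Maejima. Fractional Ornstein--Uhlenbeck processes. {\em Electron. J. Probab.}, 8(3), 2003.

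\bibitem{chevyrev} I.~Chevyrev and E.~Ferrucci. Locality of rough path lifts. arXiv:2606.21049, 2026.

\bibitem{chicone} C.~Chicone. Inertial and slow manifolds for delay equations with small delays. {\em J. Differential Equations}, 190:364--406, 2003.

\bibitem{coutin} L.~Coutin and Z.~Qian. Stochastic analysis, rough path analysis and fractional Brownian motions. {\em Probab. Theory Related Fields}, 122:108--140, 2002.

\bibitem{dareiotis} K.~Dareiotis and M.~Gerencs\'er. It\^o perspective on variance renormalisation. arXiv:2603.22272, 2026.

\bibitem{davie} A.~M. Davie. Differential equations driven by rough paths: an approach via discrete approximation. {\em Appl. Math. Res. Express}, abm009, 2008.

\bibitem{davydov} Yu.~A. Davydov. The invariance principle for stationary processes. {\em Theory Probab. Appl.}, 15:487--498, 1970.

\bibitem{ferrante} M.~Ferrante and C.~Rovira. Convergence of delay differential equations driven by fractional Brownian motion. {\em J. Evol. Equ.}, 10:761--783, 2010.

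\bibitem{friz} P.~K. Friz and N.~B. Victoir. {\em Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.

\bibitem{hairer} M.~Hairer. Renormalisation in the presence of variance blowup. arXiv:2401.10868, 2024.

\bibitem{hairershen} M.~Hairer and H.~Shen. A central limit theorem for the KPZ equation. {\em Ann. Probab.}, 45:4167--4221, 2017.

\bibitem{hebisch} W.~Hebisch and A.~Sikora. A smooth subadditive homogeneous norm on a homogeneous group. {\em Studia Math.}, 96:231--236, 1990.

\bibitem{hmw} S.~Hottovy, A.~McDaniel, and J.~Wehr. A small delay and correlation time limit of stochastic differential delay equations with state-dependent colored noise. arXiv:1510.05065, 2015.

\bibitem{kelly} D.~Kelly and I.~Melbourne. Smooth approximation of stochastic differential equations. {\em Ann. Probab.}, 44:479--520, 2016.

\bibitem{mcleish} D.~L. McLeish. A maximal inequality and dependent strong laws. {\em Ann. Probab.}, 3:829--839, 1975.

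\bibitem{nourdin} I.~Nourdin and G.~Peccati. {\em Normal Approximations with Malliavin Calculus}. Cambridge University Press, 2012.

\bibitem{reveillac} I.~Nourdin and A.~R\'eveillac. Asymptotic behavior of weighted quadratic variations of fractional Brownian motion: the critical case $H=1/4$. {\em Ann. Probab.}, 37:2200--2230, 2009.

\bibitem{nnt} A.~Neuenkirch, I.~Nourdin, and S.~Tindel. Delay equations driven by rough paths. {\em Electron. J. Probab.}, 13:2031--2068, 2008.

\bibitem{pesce} G.~Pesce, A.~McDaniel, S.~Hottovy, J.~Wehr, and G.~Volpe. Stratonovich-to-It\^o transition in noisy systems with multiplicative feedback. {\em Nat. Commun.}, 4:2733, 2013.

\bibitem{strichartz} R.~S. Strichartz. The Campbell--Baker--Hausdorff--Dynkin formula and solutions of differential equations. {\em J. Funct. Anal.}, 72:320--345, 1987.

\bibitem{tindel} S.~Tindel and I.~Torrecilla. Some differential systems driven by a fBm with Hurst parameter greater than 1/4. arXiv:0901.2010, 2009.

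\bibitem{volpe} G.~Volpe and J.~Wehr. Effective drifts in dynamical systems with multiplicative noise: a review of recent progress. {\em Rep. Prog. Phys.}, 79:053901, 2016.

\end{thebibliography}

\end{document}
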